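# Long time approximation of dissipative systems without the mixing time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The usual error bounds for the long time approximation of a diffusion multiply the local error of the scheme by the mixing time, which is exponentially large for a metastable system. We remove this factor. For dissipative equations with a drift of polynomial growth and an additive hypoelliptic noise, the weak error of the explicit adaptive Euler scheme grows at most like a power of $\log t$, with constants that are polynomial in the data when the dimension is fixed. For elliptic, Langevin and Lorenz equations at temperature $\varepsilon$, a step polynomial in $\varepsilon$ gives the right law at all times, and gives exponentially small stationary probabilities with a small relative error. For gradient systems the bound is polynomial in the dimension, and a higher eigenvalue may replace the spectral gap. We also prove that the weighted empirical measures converge when the invariant measure is not unique.

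## 1. Introduction

Let $(x_t)_{t\ge0}$ solve
$$dx_t=b(x_t)\,dt+\sigma\,dB_t,\qquad x_0\in\mathbb R^d,\tag{1}$$
where $b$ is smooth with polynomial growth, $\sigma$ is a constant $d\times m$ matrix, and the system has a Lyapunov function. Gradient systems, Langevin equations and the randomly forced Lorenz equations are of this type.

The ordinary Euler scheme may explode, and Talay [22] and Mattingly, Stuart and Higham [15] used implicit schemes. Lemaire [14] showed that an explicit scheme is stable if its step is reduced where the drift is large. Extending the work of Lamberton and Pagès [13], he proved that the limit points of its weighted empirical measures are invariant for (1). This gives no error bound, and it gives convergence only when the invariant measure is unique.

Many error bounds have been obtained since then. They use the Poisson equation [16], contraction [6, 25], exponential stability of the semigroup [1, 5, 21], or a logarithmic Sobolev inequality [24]. To our knowledge they all have the form familiar from the perturbation theory of Markov chains [17]:
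$$\text{long time error}\ \lesssim\ \text{local error}\times\text{relaxation time}.\tag{2}$$
If $\sigma=\sqrt\varepsilon\,\sigma_0$ and $b$ has two attractors, the relaxation time is exponential in $1/\varepsilon$ [7]. Then (2) requires an exponentially small step. It therefore says nothing about the simulation of metastable systems with realistic steps.

We show that this restriction is unnecessary. Let $X$ be the scheme of [14] with maximal step $h$, and let $d_P$ be the Prokhorov distance between laws. For the three families above, whatever the attractors of $b$,
$$\sup_{t\ge0}d_P(X_t,x_t)\le C\,h\,\Big(\frac1\varepsilon+\log\frac1h\Big)^{C}.\tag{3}$$
In particular, the scheme follows the transitions between metastable states on their exponentially long time scales. The general statement is Theorem 7. There the relaxation time is replaced by a time $\tau$ after which the transition probabilities are close to a space of dimension $N$. One may think of $N$ wells, each of which reaches its own equilibrium in time $\tau$.

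The key is a perturbation theorem for Markov processes. Over a short time, the scheme changes transition probabilities by a small *relative* amount. Its error is then controlled by the sum of the absolute increments of the martingale $P_{t-s}f(x_s)$. For a general bounded martingale this sum can be of order $\sqrt t$. We show that here it is $O(\log^2t)$, because the martingale stays near $O(N)$ slowly moving levels.

For finite chains, the insensitivity of the stationary law to relative perturbations is classical [20, 23], and [7, Chapter 6] has a version for partitioned state spaces. Our theorem concerns the law at every time, on a general state space, and the perturbed process need not be Markov. Higher eigenvalues were used in [12] to analyse Langevin sampling started from data.

Our results concern the discretization error. They do not shorten the time that the diffusion needs to reach equilibrium. The exponents are not optimized, and without further information $N$ is exponential in $d$.

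Section 2 gives the assumptions and the algorithm. Section 3 contains the perturbation theorem. The main results are proved in Section 4 from two local estimates, which are established in Section 5. Section 6 treats small noise, and Section 7 treats gradient systems in high dimension.

## 2. Framework and algorithm

The size of the data is measured by a real number $S\ge2$, and their growth by an integer $p\ge2$. The letter $K$ denotes a positive constant that depends only on $p$ and may change from line to line. Numerical factors are absorbed in powers such as $S^K$. Unless stated otherwise, $C$ and $c$ are absolute constants. Functions carry the supremum norm, and measures the total variation norm, which equals $1$ for a probability.

**Assumption 1.** We have $d,m,\|\sigma\|\le S$. The field $b$ is $\mathcal C^{p+3}$, and $\|D^kb(x)\|\le(S+|x|)^p$ for $0\le k\le p+3$. There are a $\mathcal C^2$ function $V\ge1$ with $V(x_0)\le S$ and a continuous function $\chi>0$ such that
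$$|x|\le(SV(x))^p,\quad V(x)\le(S+|x|)^p,\quad|\sigma^*\nabla V|^2\le SV,\quad \mathrm{Tr}(\sigma^*D^2V\sigma)\le S,$$
$$V(x+\gamma b(x))\le V(x)+\gamma\big(S-V(x)/S\big)\qquad\text{for }0\le\gamma\le\chi(x).\tag{4}$$

**Remark 1.** Suppose that $\langle\nabla V,b\rangle\le\beta-\alpha V$. By Taylor's formula, (4) holds for large $S$ as soon as $\chi(x)|b(x)|^2\|D^2V\|\le\alpha V(x)$, the Hessian being bounded along the step. The step rules of [14] have this form.

Let $\mathcal A$ and $(P_t)$ be the generator and the semigroup of (1), and put $W=\exp(V/(4S^2))$. Letting $\gamma\to0$ in (4) gives $\langle\nabla V,b\rangle\le S-V/S$. Hence $\mathcal AV\le2S-V/S$ and $\mathcal AW\le C$. The solution is global, and
$$P_tV\le e^{-t/S}V+2S^2(1-e^{-t/S}),\qquad \mathbb P_x\Big(\sup_{t\le T}V(x_t)\ge R\Big)\le\frac{W(x)+CT}{e^{R/(4S^2)}}.\tag{5}$$

Let $(\gamma_n)$ be a positive nonincreasing sequence, possibly constant, with $\sum\gamma_n=\infty$ and $\gamma_1\le1$. The scheme starts from $t_0=0$ and $X_0=x_0$, and is defined by
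$$\tilde\gamma_{n+1}=\gamma_{n+1}\wedge\chi(X_{t_n}),\qquad t_{n+1}=t_n+\tilde\gamma_{n+1},$$
$$X_t=X_{t_n}+(t-t_n)\,b(X_{t_n})+\sigma(B_t-B_{t_n}),\qquad t_n\le t\le t_{n+1}.$$
We write $\underline t=t_n$ and $\bar t=t_{n+1}$ for $t\in[t_n,t_{n+1})$, and $(\mathcal F_t)$ for the Brownian filtration. We check in Section 5 that $t_n\to\infty$.

Let $\mathcal B_0$ be the set of columns $\sigma_i$ of $\sigma$. Let $\mathcal B_{k+1}$ consist of $\mathcal B_k$ and of the brackets $[b,U]$ and $[\sigma_i,U]$ with $U\in\mathcal B_k$.

**Assumption 2.** For every $x$ and every unit vector $v$, $\max_{U\in\mathcal B_p}|\langle v,U(x)\rangle|\ge(S+|x|)^{-p}$.

**Remark 2.** For a polynomial field $b$, this holds for some $S$ and $p$ as soon as Hörmander's condition holds at every point. Indeed, the sets where $\mathcal B_k$ does not span form a decreasing sequence of algebraic sets, so they are eventually empty. Moreover, a positive continuous semialgebraic function decays at most polynomially.

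Put $\mathcal K=\{V\le24S^2\}$. A pair $(N,\tau)$ with $\tau\ge1$ is called *admissible* if there are finite signed measures $e_1,\dots,e_N$ and bounded measurable functions $a_1,\dots,a_N$ such that
$$\Big\|P_\tau(x,\cdot)-\sum_{i\le N}a_i(x)e_i\Big\|\le\frac14\qquad\text{for all }x\in\mathcal K.$$
For $N=1$, $\tau$ is a mixing time.

The last assumption is used only where it is mentioned.

**Assumption 3.** There is $H\ge1$ such that $\|P_2(x,\cdot)-P_2(y,\cdot)\|\le2-e^{-H}$ for $x,y\in\mathcal K$.

Under it there is a unique invariant probability $\nu$, and
$$\|P_t(x,\cdot)-\nu\|\le CV(x)\exp\big(-c\,t\,e^{-H}S^{-3}\big).\tag{6}$$
This is Harris' theorem, proved as in [9]. By (5) and maximal coupling, $P_2$ contracts the distance $1_{x\ne y}(2+\kappa V(x)+\kappa V(y))$, with $\kappa=e^{-H}/(24S^2)$, by a factor $1-ce^{-H}S^{-3}$. Thus $H$ plays the role of the *logarithm* of the mixing time.

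## 3. Preliminary results

In this section $E$ is a standard Borel space. A Markov kernel $P$ on $E$ has *approximate rank $N$* if $P=F+R$, where $\|R\|\le1/2$ and $F(x,\cdot)=\sum_{i\le N}a_i(x)e_i$, with $a_i$ and $e_i$ as above.

**Lemma 3.** *If $P$ has approximate rank $N$, there is a probability $\mu$ such that $P(x,A)\ge3/4$ implies $\mu(A)\ge1/(6N)$.*

*Proof.* We may take for $(e_i)_{i\le N'}$, $N'\le N$, an Auerbach basis of the span of the given measures. Then $\|e_i\|=1$ and $|a_i(x)|\le\|F(x,\cdot)\|\le3/2$. With $\mu=\frac1{N'}\sum|e_i|$ we get $P(x,A)\le\frac32N\mu(A)+\frac12$. ∎

The next result says that such a process evolves slowly at large times, however slowly it mixes. For finite chains, the corresponding restriction on eigenvalues is due to Dmitriev and Dynkin [4], and a bound on time derivatives follows from [26].

**Proposition 4.** *Let $(P_t)$ be a jointly measurable Markov semigroup such that $P=P_1$ has approximate rank $N$. Then*
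$$\|P^{k+1}-P^k\|\le\frac{CN^7}{k+1},\qquad k\ge0.$$

*Proof. Step 1.* Let $\varphi$ be a bounded complex function, and let $\omega\ne0$ and $a>0$ satisfy $\|P_t\varphi-e^{i\omega t}\varphi\|\le at$ for all $t\ge0$. We claim that
$$\|\varphi\|\le CN^2a\,(1+1/|\omega|).\tag{7}$$
By homogeneity we may assume $\|\varphi\|=\sup\mathrm{Re}\,\varphi=1$. Let $M=6N+1$ and $T=1+2\pi/|\omega|$. Each $M$-th root of unity $\zeta$ equals $e^{i\omega t}$ for some $t\in[1,T]$. For this $t$, $\sup P_t\mathrm{Re}(\bar\zeta\varphi)\ge1-aT$. Since $P_t=P_{t-1}P$, there is a point $x_\zeta$ with $P(1-\mathrm{Re}\,\bar\zeta\varphi)(x_\zeta)\le2aT$.

The sets $A_\zeta=\{|\varphi-\zeta|<2/M\}$ are disjoint. As $|\varphi-\zeta|^2\le2(1-\mathrm{Re}\,\bar\zeta\varphi)$, we have $P(x_\zeta,A_\zeta^c)\le M^2aT$. If $M^2aT\le1/4$, Lemma 3 gives $\mu(E)\ge M/(6N)>1$, which is impossible. This proves (7).

*Step 2.* Let $0<|\theta|\le\pi$, $\|\varphi\|=1$ and $a>0$ satisfy $\|P\varphi-e^{i\theta}\varphi\|\le a$. We claim that
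$$a\ge|\theta|/Q,\qquad Q=CN^3\log(2N).\tag{8}$$
For $\omega\in\theta+2\pi\mathbb Z$, put $\varphi_\omega=\int_0^1e^{-i\omega s}P_s\varphi\,ds$. Then
$$e^{-i\omega t}P_t\varphi_\omega-\varphi_\omega=\int_0^te^{-i\omega s}P_s(e^{-i\theta}P\varphi-\varphi)\,ds,$$
so (7) gives $\|\varphi_\omega\|\le CN^2a/|\theta|$.

Choose an integer $j\le C\log(2N)$ with $2^{-j}\le1/(8jN)$. We may assume $(j+1)a\le1/8$. Then there is $x$ with $|P^{j+1}\varphi(x)|\ge3/4$. Set $g(t)=e^{-i\theta t}P_{j+1+t}\varphi(x)$ for $|t|\le1$, and let $G$ be the operator on $L^2[0,1]$ with kernel $g(s-t)$.

On the one hand, $|g(t)-g(t-1)|\le a$ on $[0,1]$. So $G$ is within $a$ of the periodic convolution by $g|_{[0,1)}$, whose eigenvalues are the numbers $P^{j+1}\varphi_\omega(x)$. Hence $\|G\|\le CN^2a/|\theta|$.

On the other hand,
$$g(s-t)=e^{-i\theta(s-t)}P_sP^jP_{1-t}\varphi(x),\qquad P^j=R^j+\sum_{l<j}R^lFP^{j-1-l}.$$
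So $g(s-t)$ is everywhere within $2^{-j}$ of a sum of $jN$ products $\alpha(s)\beta(t)$. The operator defined by this sum has rank at most $jN$, and its trace has modulus at least $|g(0)|-2^{-j}\ge1/2$. Its norm is therefore at least $1/(2jN)$. Thus $\|G\|\ge1/(4jN)$, and (8) follows.

*Step 3.* We conclude by the usual argument for Ritt operators [18]. Boundary points of the spectrum are approximate eigenvalues, so (8) gives $\|(e^{i\theta}-P)^{-1}\|\le Q/|\theta|$. We also have $\|(z-P)^{-1}\|\le1/(|z|-1)$ for $|z|>1$. By a Neumann series, $(z-1)(z-P)^{-1}$ has norm at most $CQ$ for $z\ne1$ on or outside the curve $z(\theta)=(1-|\theta|/(2Q))e^{i\theta}$. Cauchy's formula on this curve, with a vanishing detour around $1$, gives for $k\ge1$
$$\|P^k(P-I)\|\le CQ\int_{-\pi}^{\pi}e^{-k|\theta|/(2Q)}d\theta\le CQ^2/k.\qquad∎$$

Let $(Y_k)$ be adapted to a filtration $(\mathcal G_k)$, and let $Q_k$ be the conditional law of $Y_{k+1}$ given $\mathcal G_k$. We say that $Y$ *follows $P$ with errors $(\delta,\eta)$* if there are random variables $\eta_k\ge0$ with $\mathbb E\eta_k\le\eta$ such that, almost surely,
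$$|Q_k(A)-P(Y_k,A)|\le\delta\,P(Y_k,A)+\eta_k\qquad\text{for all }A.$$
This inequality extends to functions with values in $[0,1]$. Hence every bounded real function $g$ satisfies
$$|Q_kg-Pg(Y_k)|\le\delta\,P|g|(Y_k)+2\eta_k\|g\|.\tag{9}$$

**Theorem 5.** *Let $P$ have approximate rank $N$, and let $Y$ follow $P$ with errors $(\delta,\eta)$, where $0<\eta\le1$. Let $f:E\to[0,1]$ be measurable and $n\ge1$.*

*(a) If $P$ belongs to a jointly measurable Markov semigroup, then*
$$\mathbb E\,\big|\mathbb E[f(Y_n)\,|\,\mathcal G_0]-P^nf(Y_0)\big|\le C\delta N^8\log^2(2n)+4n\eta.$$

*(b) With the notation $\langle g\rangle=\frac1T\sum_{k<T}\mathbb Eg(Y_k)$,*
$$|\langle f\rangle-\langle P^nf\rangle|\le C\delta N\log(2/\eta)\,\big(\langle f\rangle+\langle P^nf\rangle\big)+Cn(\eta+1/T).$$

*Proof.* Take $\kappa=1/n$ in (a) and $\kappa=\eta$ in (b). Put $M=6N$ and $L=M\log(1+1/\kappa)$. Both bounds are trivial if $\delta L>1/24$, so we assume $\delta L\le1/24$.

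For $u:E\to[0,1]$ define
$$D_u(x)=\int|u(y)-Pu(x)|\,P(x,dy).$$
Applying (9) to $u-Pu(Y_k)$ gives
$$\big|\mathbb E[u(Y_{k+1})\,|\,\mathcal G_k]-Pu(Y_k)\big|\le\delta D_u(Y_k)+2\eta_k.\tag{10}$$
We now bound $D_u$ by the increment of a convex function.

With $\mu$ given by Lemma 3, consider the quantiles
$$m_i(u)=\inf\{z:\mu(u\le z)\ge i/M\},\qquad1\le i\le M.$$
They are $1$-Lipschitz functions of $u$. Every closed interval $I$ with $\mu(u\in I)\ge1/M$ contains one of them. By Markov's inequality, the set $\{|u-Pu(x)|\le4D_u(x)\}$ has $P(x,\cdot)$-measure at least $3/4$. Therefore Lemma 3 gives
$$\min_i|Pu(x)-m_i(u)|\le4D_u(x).\tag{11}$$

Let $\psi(0)=\psi'(0)=0$ and $\psi''(z)=1/(\kappa+|z|)$, and set
$$\Psi_u(z)=\sum_{i\le M}\psi(z-m_i(u)).$$
This function is convex. For $z\in[0,1]$ it lies in $[0,L]$, and it is $L$-Lipschitz both in $z$ and in $u$.

Fix $x$, write $z=Pu(x)$ and $D=D_u(x)$, and suppose $D\ge\kappa$. By (11), $\Psi_u''\ge1/(6D)$ on $[z-D,z+D]$. Hence, for every real $\Delta$,
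$$\Psi_u(z+\Delta)-\Psi_u(z)-\Psi_u'(z)\Delta\ge(|\Delta|-D/2)/6.$$
Take $\Delta=u(y)-z$ and integrate against $P(x,dy)$. Using Jensen's inequality instead when $D<\kappa$, we get in all cases
$$P(\Psi_u\circ u)(x)-\Psi_u(Pu(x))\ge(D_u(x)-\kappa)/12.$$
Now apply (9) to $g=\Psi_u\circ u-\Psi_u(Pu(Y_k))$. Since $\delta P|g|(Y_k)\le D_u(Y_k)/24$, we obtain
$$\mathbb ED_u(Y_k)\le24\,\mathbb E\big[\Psi_u(u(Y_{k+1}))-\Psi_u(Pu(Y_k))\big]+2\kappa+48L\eta.\tag{12}$$

(a) Let $u_k=P^{n-k}f$. Apply (12) with $u=u_{k+1}$, so that $Pu=u_k$, and sum over $k<n$. The sum telescopes up to the replacement of $\Psi_{u_{k+1}}$ by $\Psi_{u_k}$. By Proposition 4,
$$\sum_{k<n}\mathbb ED_{u_{k+1}}(Y_k)\le24L\Big(1+\sum_{k<n}\|u_{k+1}-u_k\|\Big)+2+48Ln\eta\le CN^8\log^2(2n)+48Ln\eta.$$
Summing (10) gives the result.

(b) Let $u=\frac1n\sum_{j<n}P^jf$, so that $u-Pu=(f-P^nf)/n$. Averaging (10) and (12) over $k<T$ gives
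$$\frac{|\langle f\rangle-\langle P^nf\rangle|}n\le\delta\langle D_u\rangle+2\eta+\frac1T,\qquad\langle D_u\rangle\le24L\Big(\frac{\langle f\rangle+\langle P^nf\rangle}n+\frac1T\Big)+2\eta+48L\eta.$$
It remains to combine these two inequalities. ∎

**Remark 6.** Some dependence on $N$ is necessary. A bias $\delta=1/N$ changes the stationary law of the simple random walk on $\{1,\dots,N\}$ by an amount of order one.

## 4. Long time error of the scheme

Assumptions 1 and 2 are in force. In the next two theorems, $h=\gamma_1$ and $(N,\tau)$ is any admissible pair. We write $A^\rho$ for the closed $\rho$-neighbourhood of a set $A$.

**Theorem 7.** *For every $t\ge0$,*
$$d_P(X_t,x_t)\le h\,\tau N^8\Big(S+\log\frac1h+\log(1+t)\Big)^K.$$
*Under Assumption 3,*
$$\sup_{t\ge0}d_P(X_t,x_t)\le h\,\tau N^8\Big(S+\log\frac1h+H\Big)^K.$$
*There is always an admissible pair with $\tau=1$ and $N\le S^{Kd}$.*

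For the stationary regime the error is relative. Let $\bar\nu_T(A)=\frac1T\int_0^T\mathbb P(X_t\in A)\,dt$.

**Theorem 8.** *Let Assumption 3 hold. There is $K$ such that the following holds for every $\Lambda\ge S+H+\log(1/h)$, with $\rho=h\Lambda^K$. If $\tau N\rho\le1$, then every Borel set $A$ satisfies*
$$\limsup_{T\to\infty}\bar\nu_T(A)\le(1+\tau N\rho)\,\nu(A^\rho)+e^{-\Lambda},\qquad\liminf_{T\to\infty}\bar\nu_T(A^\rho)\ge(1-\tau N\rho)\,\nu(A)-e^{-\Lambda}.$$

Finally, consider the weighted empirical measures $\nu_n=t_n^{-1}\sum_{k\le n}\tilde\gamma_k\delta_{X_{t_{k-1}}}$. For the monotone and Hamiltonian systems of [14], it is proved there that almost surely $(\nu_n)$ is tight and its limit points are invariant.

**Theorem 9.** *Suppose that this conclusion holds, and that $\gamma_n=O(n^{-a})$ for some $a>0$. Then $\nu_n$ converges almost surely to an ergodic invariant measure of (1), which may be random.*

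The proofs use two lemmas, which are proved in Section 5. For $\ell>0$, let $Y_t$ be the value at time $t$ of the solution of (1) that starts from $X_{(t-\ell)_+}$ at time $(t-\ell)_+$ and is driven by the same Brownian motion.

**Lemma 10.** *Let $\Lambda\ge S$, $t\ge1/\Lambda$, $|x|,|y|\le\Lambda$ and $|x-y|\le\Lambda^{-K}$. Then, for every Borel set $A$,*
$$|P_t(y,A)-P_t(x,A)|\le\Lambda^K|x-y|\,P_t(x,A)+e^{-\Lambda}.$$

**Lemma 11.** *Let $\Lambda\ge S$. There is $\ell_0\in[\Lambda^{-K},1]$ with the following property. If $\ell\le\ell_0$, and if all steps that end after time $t-1$ have length at most $h\le\Lambda^{-K}$, then with probability at least $1-e^{-\Lambda}$,*
$$|X_t-Y_t|\le h\Lambda^K\quad\text{and}\quad|X_t|+|X_{\underline t}|+|Y_t|\le\Lambda^K.$$

**Proposition 12.** *Suppose that all steps that end after time $s_0-1$ have length at most $h$. Let $\Lambda\ge S+\log(1/h)$ satisfy $h\tau\Lambda^K\le1$. There is $\ell_0\in(0,1]$ such that the following holds for $\ell\in[\ell_0/2,\ell_0]$ and $s\ge s_0$.*

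*(i) With probability at least $1-e^{-4\Lambda}$, we have $|X_s-Y_s|\le h\Lambda^K$ and $V(Y_s)\le\Lambda^K$.*

*(ii) If $t-s\in\ell\mathbb N$, $t-s\le e^\Lambda$ and $0\le f\le1$, then*
$$\mathbb E\big|\mathbb E[f(Y_t)\,|\,\mathcal F_s]-P_{t-s}f(Y_s)\big|\le h\tau N^8\Lambda^K.$$

*(iii) If Assumption 3 holds, $\Lambda\ge K(S+H)$ and $h\tau N\Lambda^K\le1$, then*
$$\limsup_{T\to\infty}\Big|\frac1T\int_0^T\mathbb P(Y_t\in A)\,dt-\nu(A)\Big|\le h\tau N\Lambda^K\,\nu(A)+e^{-2\Lambda}.$$

*Proof.* Apply Lemma 11 with $\Lambda'=K_0\Lambda$, where $K_0\ge4$ will depend only on $p$. This gives (i), with exceptional probability $e^{-\Lambda'}$. Let $R_1\ge24S^2$ be the resulting bound on $V(Y_s)$.

*The process $Y$ follows the diffusion.* The conditional law of $Y_{s+\ell}$ given $\mathcal F_s$ is $P_\ell(X_s,\cdot)$. We compare it with $P_\ell(Y_s,\cdot)$ by Lemma 10, used with a power of $\Lambda'$. This shows that $(Y_{s+k\ell})_k$ follows $P_\ell$ with errors $(\delta_0,2e^{-\Lambda'})$, where $\delta_0=h\Lambda^K$. By successive conditioning, if $j\delta_0\le1/2$, then
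$$(Y_{s+kj\ell})_k\ \text{ follows }\ P_{j\ell}\ \text{ with errors }\ (2j\delta_0,\ 4je^{-\Lambda'}).\tag{13}$$

*Localization.* Put $R=R_1+4S^2\Lambda'$. Let $\hat P_t$ be the semigroup of the diffusion sent to a cemetery point $\partial$ as soon as $V\ge R$. By (5),
$$\|\hat P_t(x,\cdot)-P_t(x,\cdot)\|\le C(1+t)e^{-\Lambda'}\qquad\text{if }V(x)\le R_1.\tag{14}$$
Let $\tau'$ be the first multiple of $\ell$ above $\tau+S\log R$. Then $\tau'/\ell\le\tau\Lambda^K\le e^\Lambda$. By (5), from any starting point, the killed process is alive and outside $\mathcal K$ at time $\tau'-\tau$ with probability at most $1/8$. Admissibility and (14) then show that $\hat P_{\tau'}$ has approximate rank $N+1$, with the measures $e_1,\dots,e_N,\delta_\partial$.

Choose $K_0$ so large that the additive errors in (13) and (14), for $j\le\tau'/\ell$ and $t\le e^{3\Lambda}$, are at most $e^{-4\Lambda}/4$. Then $(Y_{s+k\tau'})_k$ follows $\hat P_{\tau'}$ with errors $(h\tau\Lambda^K,e^{-4\Lambda})$.

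(ii) Write $t-s=n\tau'+r$ with $r\in\ell\mathbb N$ and $r<\tau'$. Use (13) on the last interval, of length $r$. Then apply Theorem 5(a) to $P_rf$, extended by $0$ at $\partial$, and return from $\hat P$ to $P$ by (14). Since $n\le e^\Lambda$ and $e^{-\Lambda}\le h$, the bound follows.

(iii) Apply Theorem 5(b) with $f=1_A$ and $n=\lceil e^\Lambda\rceil$. By (6), (14) and (i), $\langle\hat P_{n\tau'}f\rangle=\nu(A)+O(e^{-4\Lambda})$. This gives the estimate for averages along the times $s+k\tau'$, uniformly in $s$. Integrate over $s\in[s_0,s_0+\tau']$. ∎

*Proof of Theorem 7.* Take $\Lambda=S+\log(1/h)+\log(1+t)$. We may assume $h\tau\Lambda^K\le1$, since $d_P\le1$. Choose $s\in[0,\ell)$ with $t-s\in\ell\mathbb N$. Then $Y_s=x_s$, so (ii) bounds the total variation distance between the laws of $Y_t$ and $x_t$. Together with (i), this proves the first inequality.

For the second, take $\Lambda=K(S+H+\log(1/h))$. Times $t\le e^\Lambda$ are covered by the first inequality. For larger $t$, choose $s$ with $t-s\in\ell\mathbb N\cap[e^\Lambda-1,e^\Lambda]$. By (6) and (i), both $\mathbb EP_{t-s}f(Y_s)$ and $P_tf(x_0)$ are within $h$ of $\nu(f)$. We conclude by (ii) and (i).

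Finally, Lemma 10 with $\Lambda=S^K$ shows that $\|P_1(x,\cdot)-P_1(y,\cdot)\|\le1/4$ for $x,y\in\mathcal K$ with $|x-y|\le S^{-K}$. The set $\mathcal K$ has an $S^{-K}$-net of at most $S^{Kd}$ points $y_i$. Take $e_i=P_1(y_i,\cdot)$. ∎

*Proof of Theorem 8.* Combine (i) and (iii), applied with a large multiple of $\Lambda$. ∎

*Proof of Theorem 9.* Here $C$ may depend on all the data. Let $f:\mathbb R^d\to[0,1]$ be continuous. By Lemma 10, the functions $\frac1T\int_0^TP_{1+t}f\,dt$ are locally equicontinuous. Along a subsequence they converge to a continuous function $u$ with $P_tu=u$ for all $t$. For every invariant probability $\pi$, the mean ergodic theorem identifies $u$ with the conditional expectation of $f$ given the invariant $\sigma$-field. In particular, $\pi(u)=\pi(f)$.

Since $t_n\le n$, the steps that end after time $s-1$ have length at most $h=Cs^{-a}$. For large $s$, apply Proposition 12 with $\Lambda$ of order $\log s$. Since $u=P_1u$, Lemmas 10 and 11 give
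$$\mathbb E|u(X_s)-u(Y_s)|+\mathbb E|u(X_s)-u(X_{\underline s})|\le Cs^{-a/3}.$$
For $s+1\le t\le3s$, choose $\ell$ so that it divides $t-s$. Then (ii) yields
$$\mathbb E\big|\mathbb E[u(X_t)\,|\,\mathcal F_s]-u(X_s)\big|\le Cs^{-a/3}.$$
Summing over dyadic intervals extends this to all $t\ge s+1$.

It follows that $M_s=\lim_t\mathbb E[u(X_t)\,|\,\mathcal F_s]$ exists in $L^1$. It is a bounded martingale, so it converges almost surely to some $M_\infty$. Moreover, $\int_1^\infty s^{-1}|u(X_{\underline s})-M_s|\,ds$ has finite expectation. By Kronecker's lemma, $\nu_n(|u-M_\infty|)\to0$ almost surely.

Thus every limit point $\pi$ satisfies $u=M_\infty$ $\pi$-almost everywhere, and $\pi(f)=M_\infty$. Let $f$ run through a countable family with dense span in $\mathcal C_0(\mathbb R^d)$. We conclude that the limit point is unique and that its invariant $\sigma$-field is trivial. ∎

**Remark 13.** The scheme enters Theorems 7 and 8 only through Lemma 11. They therefore hold for any adapted approximation that satisfies this lemma, with $h$ replaced by its local strong accuracy.

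## 5. Local estimates

*Proof of Lemma 10.* We use Bismut's integration by parts [2] and a pathwise form of Norris' lemma [19], in the spirit of [10]. The details are needed because all constants must be polynomial.

By the semigroup property it suffices to treat one time $t=\ell\le1/\Lambda$. Cut off $b$ outside the ball of radius $\Lambda+1$, so that $b$ and its first $p+3$ derivatives are bounded by $\Lambda^K$. Until the last paragraph, $x_s$ denotes the solution of the truncated equation, started in the ball of radius $\Lambda$, and $J_s$ denotes its Jacobian.

Outside an event of probability $e^{-3\Lambda}/2$,
$$|B_s-B_{s'}|\le\Lambda^K|s-s'|^{2/5}\qquad\text{on }[0,1].\tag{15}$$
Choose $\ell=\Lambda^{-K}$ so small that $\|J_s^{\pm1}\|\le2$ on $[0,\ell]$, and that $x_s$ stays in the ball of radius $\Lambda+1$ on $[0,\ell]$ when (15) holds.

*Step 1: the Malliavin matrix.* For dyadic $r\le r_0$, split $[0,\ell]$ into blocks of $n=\lceil r^{-1/2}\rceil$ intervals of length $r$, ignoring an incomplete last block. If $n\ge16m$, an $n\times m$ standard Gaussian matrix has smallest singular value at least $\sqrt n/2$ with probability at least $1-e^{-n/32}$ [3, Theorem II.13]. Sum over the blocks and over $r$. For a suitable $r_0=\Lambda^{-K}$, we get an event $\Omega_0$ of probability at least $1-e^{-3\Lambda}$ on which (15) and the following property hold. For every such $r$, every $s\in[0,\ell]$ and every unit vector $w$, there is an interval $[s',s'+r]\subset[0,\ell]$ with
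$$|s-s'|\le4\sqrt r,\qquad|\langle w,B_{s'+r}-B_{s'}\rangle|\ge\sqrt r/2.\tag{16}$$

We work on $\Omega_0$. Fix a unit vector $v$. Put $Z_U(s)=\langle v,J_s^{-1}U(x_s)\rangle$, and let $|Z_U|$ be the supremum of its modulus on $[0,\ell]$. For $U\in\mathcal B_p$ and $\Delta=B_{s+r}-B_s$, Taylor's formula gives
$$Z_U(s+r)-Z_U(s)=rZ_{[b,U]}(s)+\sum_iZ_{[\sigma_i,U]}(s)\Delta^i+\frac12\sum_{i,j}Z_{[\sigma_i,[\sigma_j,U]]}(s)\Delta^i\Delta^j+O(\Lambda^Kr^{6/5}).\tag{17}$$
All these functions have $2/5$-Hölder norm at most $\Lambda^K$.

Let $z=(Z_{[\sigma_i,U]})_i$. Use (16) with $w$ parallel to $z(s)$, and (17) at $s'$. We obtain $|z(s)|\sqrt r/2\le2|Z_U|+\Lambda^Kr^{3/5}$. Taking $r$ comparable to $|Z_U|$ gives
$$|Z_{[\sigma_i,U]}|\le\Lambda^K|Z_U|^{1/10},$$
an inequality that is trivial when $|Z_U|>r_0$. For $U\in\mathcal B_{p-1}$, we apply it twice and return to (17). This gives $|Z_{[b,U]}|\le\Lambda^K(|Z_U|^{1/100}/r+r^{1/5})$ for $r\le\ell$, and therefore $|Z_{[b,U]}|\le\Lambda^K|Z_U|^{1/600}$.

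By Assumption 2, some $U\in\mathcal B_p$ has $|Z_U(0)|\ge\Lambda^{-K}$. By induction, some $i$ has $|Z_{\sigma_i}|\ge\Lambda^{-K}$. Since $Z_{\sigma_i}$ is $\Lambda^K$-Lipschitz, the matrix
$$\Gamma=\int_0^\ell J_s^{-1}\sigma\,(J_s^{-1}\sigma)^*ds$$
satisfies $\langle v,\Gamma v\rangle\ge\Lambda^{-K}$. As $v$ is arbitrary, $\mathrm{Tr}\,\Gamma^{-1}\le M$ on $\Omega_0$, for some $M=\Lambda^K$.

*Step 2: integration by parts.* Let $\phi:[0,\infty]\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. Put $\vartheta=\phi(\mathrm{Tr}\,\Gamma^{-1}/M)$. For $g\in\mathcal C^1_b$ with values in $[0,1]$, set
$$w(x)=\mathbb E_x[g(x_\ell)\vartheta]+e^{-3\Lambda}.$$
Let $D_j$ be the derivative on Wiener space in the bounded adapted direction $k^j_s=(J_s^{-1}\sigma)^*\mathbf e_j$, where $(\mathbf e_j)$ is the canonical basis. Then $D_jx_\ell=J_\ell\Gamma\mathbf e_j$, and $\mathbb ED_jG=\mathbb E[GI_j]$ with $I_j=\int_0^\ell\langle k^j_s,dB_s\rangle$. With $G_j=\vartheta\,(\Gamma^{-1}v)_j$, this gives
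$$\partial_vw=\mathbb E\Big[g(x_\ell)\Big(\partial_v\vartheta+\sum_j(G_jI_j-D_jG_j)\Big)\Big].$$
Because the noise is additive, $\partial_v\Gamma$ and $D_j\Gamma$ are bounded by $\Lambda^K$ on every path. The same is then true of $\partial_v\vartheta$, $G_j$ and $D_jG_j$. The $I_j$ have Gaussian tails. Hence
$$|\nabla w|\le\Lambda^K\big(\mathbb Eg(x_\ell)+e^{-3\Lambda}\big)\le2\Lambda^Kw.$$

So $\log w$ is $\Lambda^K$-Lipschitz on the ball of radius $\Lambda$. On $\Omega_0$ we have $\vartheta=1$ and the truncation has no effect, so $|w-P_\ell g|\le2e^{-3\Lambda}$. This proves the inequality for $g$. It extends to Borel sets by approximation. ∎

*Proof of Lemma 11. Step 1: stability.* This is a quantitative form of the exponential estimate of [14]. Let $\lambda=1/(4S^2)$, $\gamma\le1$ and $\lambda_r=\lambda(1+(\gamma-r)/(2S))$. By Itô's formula and Assumption 1, $\exp(\lambda_rV(y+\sigma B_r)-\lambda Sr)$ is a supermartingale on $[0,\gamma]$. Take $\gamma=\tilde\gamma_{n+1}$ and $y=X_{t_n}+\gamma b(X_{t_n})$, and put $\theta=\gamma/(2S)$. By (4) and convexity,
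$$\mathbb E[W(X_{t_{n+1}})\,|\,\mathcal F_{t_n}]\le\exp\big((1-\theta)\lambda V(X_{t_n})+\tfrac32\theta\big)\le(1-\theta)W(X_{t_n})+5\theta.$$
Consequently $e^{t_n/(2S)}(W(X_{t_n})-7)$ is a supermartingale.

Stop it at the first $n$ with $t_{n+1}>t$. This is a stopping time because the steps are predictable. The stopped process is bounded below, so it converges. If it were never stopped, $(X_{t_n})$ would be bounded, and $\sum\tilde\gamma_n$ would diverge, which is a contradiction. Thus $t_n\to\infty$, and Fatou's lemma gives $\sup_t\mathbb EW(X_{\underline t})\le C$.

Hence $\|X_{\underline t}\|_{L^q}\le(qS)^K$ for $q\ge2$. Let $s=(t-\ell)_+$ and $X^*=|X_{\underline s}|+\sup_{s\le r\le s+1}|X_r|$. By the definition of $X$ and Minkowski's inequality, $\|X^*\|_{L^q}\le(qS)^K$.

*Step 2: local error.* Put $\beta_r=b(X_r)-b(X_{\underline r})$. The process $(\bar r-r)\beta_r$ is continuous and adapted, and
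$$\int_s^u\beta_r\,dr=\int_s^u(\bar r-r)\,d\,b(X_r)-\big[(\bar r-r)\beta_r\big]_s^u.$$
Expand $d\,b(X_r)$ by Itô's formula. Since $\bar r-r\le h$, the Burkholder–Davis–Gundy inequality gives
$$\Big\|\sup_{s\le u\le t}\Big|\int_s^u\beta_r\,dr\Big|\Big\|_{L^q}\le h\,(qS)^K.$$
Take $q=\Lambda+1$ and use Markov's inequality. With probability at least $1-e^{-\Lambda}$, we have $X^*\le R$ and the supremum above is at most $hR$, for some $R=\Lambda^K$.

Let $\ell_0=(S+R+1)^{-p}$, so that $b$ is $1/\ell_0$-Lipschitz on the ball of radius $R+1$. Apply Gronwall's lemma up to the first time at which $X$ and the exact solution started from $X_s$ are at distance $1$. If $3hR<1$, it gives $|X_t-Y_t|\le3hR$. ∎

## 6. Small noise: Langevin and Lorenz equations

We first give a criterion for Assumption 3. Write $x=(y,z)$, and suppose that the noise acts only on $y$, through a square matrix whose inverse has norm at most $S$. The path of $z$ is then determined by that of $y$.

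**Lemma 14.** *Suppose that from every starting point in $\mathcal K$ there is a Lipschitz path $y^*$ on $[0,1]$, with $y^*_0=y_0$ and $|y^*|+|\dot y^*|\le S^K$, that has two properties:*

- *$|z|\le S^K$ as long as $|y-y^*|\le1$;*
- *$\sup|y-y^*|\le r\le1$ implies $|x_1|\le S^Kr$.*

*Then Assumption 3 holds with $H\le S^K$, for a larger $K$.*

*Proof.* By Girsanov's theorem we can remove the drift of $y-y^*$ until it leaves the unit ball. The drift removed is bounded by $S^K$. The Cauchy–Schwarz inequality and the small ball estimate for Brownian motion give
$$\mathbb P(\sup|y-y^*|\le r)\ge\exp(-(S/r)^K).$$
By Lemma 10, $\|P_1(x,\cdot)-P_1(x',\cdot)\|\le1$ on a ball of radius $S^{-K}$ around $0$. Two independent solutions started in $\mathcal K$ both lie in this ball at time $1$ with probability at least $e^{-S^K}$. ∎

**Corollary 15.** *Let $b$ be polynomial, and let $(b,\sigma_0)$ satisfy Assumption 1 and Hörmander's condition at every point. Take $\sigma=\sqrt\varepsilon\,\sigma_0$ with $0<\varepsilon\le1$. There is $C$, independent of $\varepsilon$, $h$ and $t$, such that*
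$$d_P(X_t,x_t)\le Ch\Big(\frac1\varepsilon+\log\frac1h+\log(1+t)\Big)^C.$$
*In each of the following cases, the uniform bound (3) holds, and Theorem 8 applies with $\tau=1$ and $S+H+N\le C\varepsilon^{-C}$.*

1. *The matrix $\sigma_0$ is invertible.*
2. *The system is the Langevin equation $dq=v\,dt$, $dv=-(\nabla U(q)+\kappa v)\,dt+\sqrt\varepsilon\,dB$. Here $\kappa>0$, and $U\ge0$ is a polynomial with $\langle q,\nabla U\rangle\ge\alpha(U+|q|^2)-\beta$ for some $\alpha,\beta>0$.*
3. *The drift is the Lorenz field $b(x)=(10(x^2-x^1),\ 28x^1-x^2-x^1x^3,\ x^1x^2-\frac83x^3)$, with independent noises on the first two coordinates.*

*Proof.* Each bracket is multiplied by a power of $\sqrt\varepsilon$. By Remark 2, Assumptions 1 and 2 hold with a fixed $p$ and $S=C/\varepsilon$. The first claim follows from Theorem 7. For the others we check the hypotheses of Lemma 14.

In case 1 there is no variable $z$, and $y^*$ is the segment to $0$.

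In case 2, Assumption 1 holds with $V=1+U+\frac12|v|^2+\frac\kappa2\langle q,v\rangle+\frac{\kappa^2}4|q|^2$, as in [15]. The fields $\sigma_i$ and $[\sigma_i,b]$ span the space. We take for $y^*$ the derivative of the cubic path that leads from $(q_0,v_0)$ to $(0,0)$.

In case 3, take $V=1+|x-(0,0,38)|^2$. The bracket $[\sigma_2,[\sigma_1,b]]$ is a nonzero constant multiple of the third basis vector. Moreover,
$$z_1=e^{-8/3}z_0+\int_0^1e^{-8(1-s)/3}y^1_sy^2_s\,ds.$$
Let $y^*$ go linearly to $0$ on $[0,\frac12]$. On $[\frac12,1]$, let $y^*=(\phi,\xi\phi)$, where $\phi$ is a fixed bump function and the constant $\xi$ is chosen so that $z_1=0$. ∎

**Remark 16.** A step polynomially small in $\varepsilon$ cannot be avoided if one wants relative accuracy. For $dx=-x\,dt+\sqrt{2\varepsilon}\,dB$, the Euler scheme has stationary variance $\varepsilon/(1-h/2)$. It overestimates the probability of $[1,\infty)$ by a factor of order $e^{h/(4\varepsilon)}$.

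## 7. Gradient systems in high dimension

Let $b=-\nabla U$ and $\sigma=\sqrt{2\varepsilon}\,I$ with $\varepsilon\ge1/S$, and let Assumption 1 hold. Assumption 2 is then automatic, and Lemma 14 gives $H\le S^K$. The diffusion is reversible with respect to $\nu\propto e^{-U/\varepsilon}dx$. Let $0=\lambda_1<\lambda_2\le\dots$ be the min-max values of $-\mathcal A$ in $L^2(\nu)$.

**Corollary 17.** *For every $N\ge1$, the pair $(N,\,1+S^K/\lambda_{N+1})$ is admissible. Consequently,*
$$\sup_{t\ge0}d_P(X_t,x_t)\le h\Big(S+\log\frac1h\Big)^K\ \inf_{N\ge1}N^8\Big(1+\frac1{\lambda_{N+1}}\Big).$$

*Proof.* Let $x\in\mathcal K$. For a suitable $\ell=S^{-K}$, Girsanov's theorem and Pinsker's inequality show that $P_\ell(x,\cdot)$ is within $1/8$ of the restriction of $\mathcal N(x,2\varepsilon\ell I)$ to the unit ball around $x$. Write this restriction as $g_x\nu$.

By (5), $\nu(\mathcal K)\ge1/2$. The unit neighbourhood of $\mathcal K$ lies in a ball of volume at most $e^{S^K}$, on which $U/\varepsilon$ oscillates by at most $S^K$. So $\nu$ has density at least $e^{-S^K}$ there, and $g_x\le e^{S^K}$.

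Let $\Pi$ be the spectral projection of $-\mathcal A$ on $[0,\lambda_{N+1})$. Its rank is at most $N$. By reversibility, $(g_x\nu)P_t=(P_tg_x)\nu$, and
$$\|P_tg_x-\Pi P_tg_x\|_{L^1(\nu)}\le e^{-\lambda_{N+1}t}e^{S^K}.$$
This is at most $1/8$ for $t\ge S^K/\lambda_{N+1}$, after increasing $K$. The pair is therefore admissible, and Theorem 7 applies. ∎

The choice $N=1$ gives a bound of the form (2). Other choices can be exponentially better.

Suppose that $\nu$ is a mixture of $N$ laws, each with Poincaré constant at most $C_P$. Then $\lambda_{N+1}\ge\varepsilon/C_P$ by the min-max principle, as observed in [12]. A step that is polynomially small in $S$, $N$, $C_P$ and the inverse tolerance is then accurate at all times, although $\lambda_2$ may be exponentially small.

Similarly, let $U$ be a fixed polynomial Morse function with $N$ local minima, such that $|\nabla U|$ is bounded below and $\|D^2U\|=O(|\nabla U|^2)$ at infinity. Then $\lambda_{N+1}$ is at least of order $\sqrt\varepsilon$ as $\varepsilon\to0$ [11]. In this case the exponent in (3) depends only on $p$, and not on the dimension.
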